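\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title[General monotone potentials]{Localization and positivity of the Lyapunov exponent for quasiperiodic operators with general monotone potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove a localization criterion for all one-dimensional quasiperiodic Schr\"odinger operators with monotone potentials. The threshold is read off from the density of states. For almost every phase it is the arithmetic one as soon as the potential has nonzero derivative on a set of positive measure, but in general it is not. We also prove that anti-Lipschitz monotone potentials have positive Lyapunov exponent at every energy and every coupling.
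\end{abstract}
\maketitle

\section{Introduction and main results}

In one dimension, a positive Lyapunov exponent $L(E)$ rules out absolutely continuous spectrum, but does not decide between point and singular continuous spectrum \cite{Gor,CFKS}. The outcome depends on resonances, that is, on distant boxes with almost the same eigenvalue. Consider the operators
\begin{equation}\label{H}
(H(x)\psi)(m)=\psi(m+1)+\psi(m-1)+f(x+m\alpha)\psi(m)
\end{equation}
on $\ell^2(\Z)$, where $\alpha$ is irrational with convergents $p_k/q_k$. The orbit nearly repeats after $q_k$ steps, and the strength of the resulting resonances is
\[
\beta=\beta(\alpha):=\limsup_{k\to\infty}\frac{\log q_{k+1}}{q_k}.
\]
One speaks of a sharp arithmetic transition if the spectrum is pure point in $\{L>\beta\}$ and singular continuous in $\{0<L<\beta\}$. This holds, for almost every phase, for the Maryland model \cite{JL1} and the almost Mathieu operator \cite{AYZ,JL2}.

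Throughout the paper $f$ is \emph{monotone}. By this we mean that $f\colon\R\to[-\infty,\infty)$ is $1$-periodic, non-decreasing on $[0,1)$, finite on $(0,1)$, and $\int_0^1\log(1+|f|)<\infty$. At a site $m$ with infinite potential, the eigenvalue equation is replaced by $\psi(m)=0$. We call $f$ \emph{anti-Lipschitz on an interval} $U\subset(0,1)$ if $f(y)-f(x)\ge\gamma(y-x)$ for some $\gamma>0$ and all $x<y$ in $U$.

For $f$ anti-Lipschitz on $(0,1)$, localization at Diophantine frequencies was obtained in \cite{JK1,Kach}. Jitomirskaya and Kachkovskiy \cite{JK2} then proved it in the whole region $\{L>\beta\}$, for every $x$; see \cite{Cao} for long-range operators. They also showed \cite{JK3} that, for every monotone $f$ and almost every $x$, there are no eigenvalues in $\{L<\beta\}$. Recently Jitomirskaya, Levi and Stoiber \cite{JLS} reached bounded, piecewise absolutely continuous $f$ that are anti-Lipschitz on some interval and whose discontinuities lie on distinct orbits. This class contains all bounded non-constant $C^1$ monotone functions.

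Two questions remain. The first is what happens for an arbitrary monotone $f$, and in particular whether $L>\beta$ is always enough. The second is whether $L$ can vanish. At small coupling it was known to be positive only for almost every energy \cite{DK}, and for this reason complete localization in \cite{JK1,JLS} holds only for almost every phase.

Let $N$ be the integrated density of states, and put $\omega_E(\rho):=N(E+\rho)-N(E-\rho)$. For $c>0$ define
\[
\eta_k(E,c):=\sup\Big\{\rho\in(0,1]:\omega_E(\rho)\le\frac{c}{q_{k+1}}\Big\},\qquad
\delta_c(E):=\limsup_{k\to\infty}\frac1{q_k}\log\frac1{\eta_k(E,c)}.
\]
The decay rate of a sequence $\psi$ is $r(\psi):=\liminf_{|m|\to\infty}|m|^{-1}\log(1/|\psi(m)|)$. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be monotone, $\alpha$ irrational and $x\in\R$. Let $\psi\ne0$ be a polynomially bounded solution of $H(x)\psi=E\psi$.
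\begin{enumerate}
\item If $L(E)>\delta_{1/4}(E)$, then $r(\psi)\ge L(E)-\delta_{1/4}(E)$. Hence the spectrum of $H(x)$ is pure point in $\{L>\delta_{1/4}\}$.
\item If $f$ is bounded and $r(\psi)>0$, then $r(\psi)\le L(E)-\delta_{C_*}(E)$, where $C_*$ is an absolute constant.
\end{enumerate}
\end{theorem}

If $\omega_E(\rho)=O(\rho)$, then $\delta_c(E)\le\beta$, so part (1) contains the main theorem of \cite{JK2}. If $\log\omega_E(\rho)/\log\rho\to d\in(0,\infty)$ as $\rho\to0$, then $\delta_c(E)=\beta/d$ for all $c$. For bounded $f$, the solution $\psi$ then decays exponentially if and only if $L(E)>\beta/d$, and its rate is exactly $L(E)-\beta/d$. At energies where $\omega_E$ is very irregular, the two thresholds in Theorem \ref{main} may differ, and we do not close that gap.

The next theorem concerns the second question.

\begin{theorem}\label{pos}
Suppose that $f$ is monotone and $f'>0$ on a set of positive measure. Then, for every irrational $\alpha$, $L$ has at most finitely many zeros. It has none in each of the following cases:
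\begin{enumerate}
\item $f'>0$ on a set of measure greater than $1/2$;
\item $f$ is continuous on $(0,1)$ and anti-Lipschitz on some interval.
\end{enumerate}
If $f$ is anti-Lipschitz on $(0,1)$, then $\inf_{E\in\R}L(E)>0$.
\end{theorem}

The last statement answers a question from \cite[Section 3]{JK1}. The finite exceptional set can be non-empty (Section \ref{zero}). Some assumption on $f'$ is needed, since $L$ vanishes on the spectrum of a Sturmian operator \cite{BIST}. The arithmetic consequences are as follows.

\begin{theorem}\label{arith}
Let $f$ be monotone.
\begin{enumerate}
\item Suppose that $f'>0$ on a set of positive measure. Then $N$ is absolutely continuous. For almost every $x$, the spectrum is pure point with exponentially decaying eigenfunctions in $\{L>\beta\}$, and purely singular continuous in $\{L<\beta\}$. If $f$ is also bounded, then for almost every $x$ all eigenfunctions satisfy $r(\psi)=L(E)-\beta$.
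\item Suppose that $f$ is anti-Lipschitz on some interval. Then, for every $x$, the spectrum is pure point in $\{L>\beta\}$. The eigenfunctions there satisfy $r(\psi)\ge L(E)-\beta$, unless $E$ lies in a finite set independent of $x$. This set is empty if $f$ is anti-Lipschitz on $(0,1)$ or continuous on $(0,1)$.
\item Suppose that $\alpha$ has bounded partial quotients. Then, for every $x$, the spectrum is pure point in $\{L>0\}$, and the eigenfunctions there satisfy $r(\psi)\ge L(E)$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{allx}
If $\beta=0$ and a monotone $f$ is anti-Lipschitz on some interval, then $H(x)$ has pure point spectrum for every $x$. If $f$ is anti-Lipschitz on $(0,1)$ or continuous on $(0,1)$, all eigenfunctions decay exponentially.
\end{cor}

The singular continuous part of Theorem \ref{arith}(1) is due to \cite{JK3}. Our last theorem shows that the hypotheses of Theorem \ref{arith} cannot be removed.

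\begin{theorem}\label{ex}
Let $\alpha$ have unbounded partial quotients.
\begin{enumerate}
\item If $\beta<\infty$, there is a bounded $f$, strictly increasing on $[0,1)$, such that $\inf_E L(E)>\beta$ and $H(x)$ has purely singular continuous spectrum for almost every $x$.
\item There are a phase $x_0$ and an $f$, Lipschitz on $[0,1)$ with $f'>0$ almost everywhere, such that $L>0$ on $\R$ and $H(x_0)$ has no eigenvalues.
\end{enumerate}
\end{theorem}

Thus, among the frequencies with $\beta<\infty$, localization in $\{L>\beta\}$ holds for all monotone $f$ exactly when $\alpha$ has bounded partial quotients. In particular it fails for almost every Diophantine $\alpha$.

We use the monotone eigenvalue branches and counting estimates of \cite{JK1,Kach,JK2}, the counting of singular boxes from \cite{J}, and the resonant zones of \cite{JL2}. Filling in the jumps of $f$ is related to constructions in \cite{KPS}. The transfer of mass to sites where $f'>0$, and the obstruction to it given by a common Dirichlet eigenvalue, appear in \cite{JLS}. The non-monotone potentials also treated in \cite{JLS} are outside our scope. The new ingredients are these.
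\begin{enumerate}
\item Green's functions are compared with their values at a complex energy. The resulting large deviation bounds rest on the Thouless formula and need no transversality.
\item Near the given phase, only one eigenvalue branch of a suitable box comes close to $E$. Two resonances therefore force a whole interval of resonant phases, which the density of states detects.
\item If $L(E)=0$, an argument of Kotani type, as in \cite{Sim,DS,AK}, conjugates the cocycle to rotations. We show that the downward jump of $f$ then cannot undo the rotation created by $f'>0$.
\end{enumerate}

\section{Preliminaries: ergodic operators, rotations, and boxes}

\subsection{Ergodic operators}
We refer to \cite{CL,CFKS} for the facts in this subsection. Let $A_n(x,z)$ be the transfer matrix over $[0,n-1]$, so that
\[
L(z)=\lim_n\frac1n\int_\T\log\|A_n(x,z)\|\,dx=\inf_n\frac1n\int_\T\log\|A_n(x,z)\|\,dx .
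\]
Let $P_n(x,z)$ be the determinant of the restriction of $H(x)-z$ to $[0,n-1]$, with $P_0=1$. Up to signs, the entries of $A_n(x)$ are $P_n(x)$, $P_{n-1}(x)$, $P_{n-1}(x+\alpha)$ and $P_{n-2}(x+\alpha)$. Let $e_j$ be the standard basis, and let $\mu_x$ be the spectral measure of $H(x)$ and $e_0$. The function $N$ is continuous, and
\[
dN=\int_\T\mu_x\,dx,\qquad L(z)=\int\log|z-E'|\,dN(E').
\]
The second identity is the Thouless formula. It shows that $L(E+i\kappa)\downarrow L(E)$ as $\kappa\downarrow0$. Since $L\ge0$, the integral converges absolutely for every real $z=E$, and so
\begin{equation}\label{logH}
\omega_E(\rho)=o\big(1/\log(1/\rho)\big),\qquad\rho\to0.
\end{equation}
By the eigenfunction expansion, almost every energy with respect to the spectral measures has a nonzero polynomially bounded solution. Moreover, a linear inequality between the numbers $|\psi(j)|^2$ that is valid for all solutions passes to the spectral measures of the vectors $e_j$.

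\subsection{Irrational rotation}
Write $\|y\|=\dist(y,\Z)$. Then $1/(2q_{k+1})\le\|q_k\alpha\|\le1/q_{k+1}$. Any $q_k$ consecutive points of an orbit cut $\T=\R/\Z$ into arcs with lengths between $1/(2q_k)$ and $2/q_k$.

\subsection{Filling in the jumps}
Regard $\overline\R=\R\cup\{\infty\}$ as an oriented circle. Let $D\subset\T$ be the countable union of the orbits of $0$ and of the discontinuities of $f$. Replace every $y\in D$ by a segment $\{y\}\times[-1,1]$, and identify every $y\in\T$ with $(y,0)$. This gives a circle $X$ with a monotone projection to $\T$, which we call the \emph{phase}. The map $T(y,u)=(y+\alpha,u)$ is a uniquely ergodic homeomorphism of $X$.

Extend $f$ to a continuous map $X\to\overline\R$. On the segment over $y$, let it move in the positive direction from $f(y-0)$ through $f(y)$ to $f(y+0)$, passing through $\infty$ if $y=0$. The extension moves in the positive direction and makes one turn. For $s\in X$, let $H(s)$ be the operator with potential $f(T^js)$.

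\subsection{Boxes}
For an integer interval $I=[a,b]$ and $t=(t_1,t_2)\in[0,1]^2$, let $H_I(s)$ be the restriction of $H(s)$ to $I$, with $t_1$ added to the potential at $a$ and $t_2$ at $b$. Estimates are uniform in the boundary condition $t$ unless we specify it. Let $G_I(s,z;\cdot,\cdot)$ be the resolvent kernel. A site with infinite potential contributes the eigenvalue $\infty$, and $G_I$ vanishes there. With this convention $G_I$ is continuous in $s$ for non-real $z$.

If $u$ solves the eigenvalue equation with energy $E'$ at the sites of $I$, then
\begin{equation}\label{poisson}
(H_I-E')u=\big(t_1u(a)-u(a-1)\big)e_a+\big(t_2u(b)-u(b+1)\big)e_b .
\end{equation}
Applying $G_I$ gives Poisson's formula. We extend eigenfunctions of $H_I$ to $a-1$ and $b+1$ so that the right-hand side of \eqref{poisson} vanishes.

\section{Counting box eigenvalues}

Until the end of Section \ref{lemmas}, $E\in\R$ is fixed, $L=L(E)$ and $\omega=\omega_E$. Let $M_I(s,\rho)$ be the number of eigenvalues of $H_I(s)$ in $[E-\rho,E+\rho]$. The next two statements are versions of results in \cite[Section 3]{JK2}.

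\begin{prop}\label{branches}
If $|I|=n$, there are continuous maps $\Lambda_1,\dots,\Lambda_n\colon X\to\overline\R$, each moving in the positive direction and making one turn, such that $\Lambda_1(s),\dots,\Lambda_n(s)$ are the eigenvalues of $H_I(s)$.
\end{prop}
\begin{proof}
The eigenvalues depend continuously on $s$, and they move in the positive direction by the min-max principle. One of them passes through $\infty$ whenever a diagonal entry does, so together they make $n$ turns. Lift them to the universal covers of $X$ and $\overline\R$, and list the lifts in non-decreasing order as $a_i(s)$, $i\in\Z$, with $a_{i+n}=a_i+1$. Then $a_i(s+1)=a_{i+n}(s)=a_i(s)+1$.
\end{proof}

The set $\Lambda_i^{-1}[E-\rho,E+\rho]$ is an arc of $X$ on which $\Lambda_i$ is non-decreasing. Its projection $\Gamma_i\subset\T$ is an arc or a point. We call $\Gamma_1,\dots,\Gamma_n$ the \emph{$\rho$-arcs} of $I$. They satisfy
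\begin{equation}\label{arcs}
\sum_{i=1}^n|\Gamma_i|=\int_\T M_I(y,\rho)\,dy.
\end{equation}

\begin{lemma}\label{count}
There is an absolute constant $C_0\in\mathbb N$ such that, for $q=q_k$, $s\in X$ and $\rho>0$,
\[
|M_I(s,\rho)-q\omega(\rho)|\le C_0\ \text{ if }|I|=q,\qquad
M_I(s,\rho)\le C_0+C_0q\omega(\rho)\ \text{ if }|I|\le2q .
\]
\end{lemma}
\begin{proof}
For $y\notin D$ and $E'\in\R$, let $N_m(y)$ be the number of eigenvalues of $H_{[0,m-1]}(y)$ below $E'$, with $t=0$. Cutting a box in two, or changing one diagonal entry, changes such a count by at most one. By monotonicity, for $y<y'$,
\begin{equation}\label{mono}
N_m(y')\le N_m(y)+\#\{0\le j<m:(y+j\alpha,y'+j\alpha]\cap\Z\ne\emptyset\}.
\end{equation}
Suppose that $q\alpha\equiv h\pmod 1$ with $0<h\le1/q$. For $0\le j<q$,
\[
N_q(y+j\alpha)\le N_{q-j}(y+j\alpha)+N_j(y+h)+1\le N_{q-j}(y+j\alpha)+N_j(y)+3\le N_q(y)+4 .
\]
Every $y'$ lies at most $2/q$ to the right of some $y+j\alpha$, so \eqref{mono} gives $N_q(y')\le N_q(y)+8$. If $q\alpha\equiv-h$, the same argument works with the inequalities reversed. Hence $N_q$ oscillates by at most $8$.

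Cutting a long box into pieces of length $q$ now gives $|N_q(y)-qN(E')|\le9$. The count at any $s\in X$ lies, up to one, between the counts at nearby phases on its two sides. This proves the first claim. The second follows because $I\subset I'$ implies $M_I\le M_{I'}+O(1)$.
\end{proof}

\section{Large deviations and Green's functions}

\begin{lemma}\label{CT}
Let $\im z>0$ and $\ep>0$. There is $C$ such that, for all $z'$ near $z$, all $s\in X$, $I=[a,b]$, $m\in I$ and $j\in\{a,b\}$,
\[
|G_I(s,z';j,m)|\le Ce^{-(L(z)-\ep)|m-j|}.
\]
\end{lemma}
\begin{proof}
Take $j=a$. By Cramer's rule, $G_I(a,m)=\pm\prod_{i=a}^m g_i$, where $g_i$ is the $(i,i)$ entry of the resolvent of the block $[i,b]$ of $H_I$. Each factor is bounded by $1/\im z'$.

Let $g(s)$ be the $(0,0)$ entry of the resolvent of the half-line operator on $[0,\infty)$ at $z$. It is continuous on $X$, and $\int_\T\log|g|=-L(z)$ \cite{Sim,CL}. Choose $\kappa>0$ with $\int_\T\log(|g|+\kappa)\le-L(z)+\ep/2$. The Combes--Thomas estimate is uniform over real potentials. It gives $|g_i|\le|g(T^is)|+\kappa$ when $i>a$, $b-i$ is large, and $z'$ is near $z$. Unique ergodicity finishes the proof.
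\end{proof}

\begin{theorem}\label{green}
Let $\ep>0$, and let $q=q_k$ be large. Let $I=[a,b]$ with $|I|\le2q$, let $s\in X$, and let $r_1\le r_2\le\dots$ be the distances from $E$ to the eigenvalues of $H_I(s)$, with $r_1>0$. For real $E'$ with $|E'-E|\le\min(r_1/2,1/q)$, $m\in I$ and $j\in\{a,b\}$,
\[
|G_I(s,E';j,m)|\le e^{\ep q-L|m-j|}\prod_{i\le C_0}\max(1,1/r_i).
\]
\end{theorem}
\begin{proof}
Fix a small $\kappa>0$. By Cramer's rule, $G_I(j,m)$ is a ratio of two polynomials in the energy with only real zeros. The modulus of the numerator does not decrease when $E'$ is replaced by $E'+i\kappa$. Therefore
\[
|G_I(s,E';j,m)|\le|G_I(s,E'+i\kappa;j,m)|\exp\sum_i\chi(r_i),\qquad \chi(r):=\tfrac12\log(1+4\kappa^2/r^2).
\]
An infinite site is handled by a limit. By Lemma \ref{count}, $\#\{i>C_0:r_i\le\rho\}\le C_0q\omega(\rho)$ for all $\rho$. Since $\chi$ is decreasing,
\[
\sum_{i>C_0}\chi(r_i)\le C_0q\int\chi(|E-E''|)\,dN(E'')=C_0q\big(L(E+2i\kappa)-L\big),
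\]
which is at most $\ep q/2$ for small $\kappa$. For the other indices use $e^{\chi(r)}\le2\max(1,1/r)$. Finally, apply Lemma \ref{CT} with $z=E+i\kappa$, and use $L(z)\ge L$.
\end{proof}

\begin{lemma}\label{short}
Let $\ep>0$, and let $n=n_k\to\infty$ with $n_k=O(q_k)$. There are boundary conditions $t=t_k$ for which the $4e^{-\ep q_k}$-arcs of $[0,n-1]$ have total length $o(1)$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $P^t(y,z)=\det(H_{[0,n-1]}(y)-z)$. This is a polynomial in $1,t_1,t_2,t_1t_2$ whose coefficients are, up to signs, the entries of $A_n(y,z)$. Hence $\int_{[0,1]^2}\log|P^t|\,dt\ge\log\|A_n\|-C$, and for some $t$ we have $\int_\T\log|P^t(y,E)|\,dy\ge nL-C$. Also $|P^t|\le4\|A_n\|$. For fixed $\kappa>0$, it follows that
\[
\int_\T\log\frac{|P^t(y,E+i\kappa)|}{|P^t(y,E)|}\,dy\le n\big(L(E+i\kappa)-L\big)+o(n).
\]
Every eigenvalue contributes a non-negative amount to the integrand. An eigenvalue within $4e^{-\ep q_k}$ of $E$ contributes at least $\ep q_k+\log(\kappa/4)$. Use \eqref{arcs}, and let first $k\to\infty$ and then $\kappa\to0$.
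\end{proof}

\section{Proof of localization: the main lemmas and their consequences}\label{loc}

\subsection{Good boxes and regular sites}
Let $L>0$, and let $x$ and $\psi$ be as in Theorem \ref{main}. After shifting $x$, we may assume $\psi(0)\ne0$. Below, $\tau>0$ is small, the constants in $O(\cdot)$ depend only on $L$, and $k$ is large in terms of all other data. Put
\[
q=q_k,\quad q'=q_{k+1},\quad h=\|q\alpha\|,\quad n=\lfloor\tau q\rfloor,\quad\eta=e^{-\tau^2q}.
\]
Let $Y\subset X$ be the arc of points whose phase is within $1/(10q)$ of $x$. It contains $x+\ell q\alpha$ for $|\ell|\le q'/(10q)$.

Unless stated otherwise, boxes carry the boundary condition given by Lemma \ref{short} for the length $n$ and $\ep=\tau^2$. A box $B$ of length $n$ is \emph{good at $s$} if $M_B(s,4\eta)=0$. It \emph{surrounds} $m$ if it contains $[m-n/10,m+n/10]$. If $B$ is good at $s$ and $j$ is an endpoint of $B$, Theorem \ref{green} gives
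\begin{equation}\label{good}
|G_B(s,E';j,m)|\le e^{O(\tau^2)q-L|m-j|},\qquad m\in B,\quad|E'-E|\le2\eta.
\end{equation}

Call a site $m$ \emph{$\mu$-regular} for a function $u$ if, for some $m'$ with $0<|m-m'|\le q$,
\begin{equation}\label{reg}
|u(m)|\le e^{-\mu|m-m'|}|u(m')|.
\end{equation}
By \eqref{poisson} and \eqref{good}, a site surrounded by a good box is $(L-O(\tau))$-regular for solutions with energy within $2\eta$ of $E$. We will use two further observations.
\begin{enumerate}
\item[(R1)] Suppose that $\mu>0$, that all sites of a finite set $\Omega$ are $\mu$-regular, and that $u(m)\ne0$ for some $m\in\Omega$. Then \eqref{reg} holds for some $m'\notin\Omega$ with $\dist(m',\Omega)\le q$. Indeed, $|u|$ strictly increases along the iteration of \eqref{reg}, so the iteration leaves $\Omega$.
\item[(R2)] Suppose that $u$ is an eigenfunction of $H_{I'}$ with eigenvalue within $2\eta$ of $E$, and that $I'$ begins with a good box $B$. The term at the common endpoint drops out of \eqref{poisson}. So the sites of $B$ at distance at least $n/10$ from its inner endpoint are $(L-O(\tau))$-regular, with $m'\in I'$. A box surrounding any other site of $I'$ does not reach the left endpoint of $I'$. The same applies at the right end.
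\end{enumerate}

\subsection{Main lemmas}
The two lemmas below are proved in Section \ref{lemmas}.

\begin{lemma}[Non-resonant sites]\label{nonres}
Let $|m|\le0.55q'$. If $\dist(m,q\Z)\ge n$, then $m$ is surrounded by a box that is good at every $s\in Y$. If $|m|\ge q'/20$, then $m$ is surrounded by a box that is good at $x$.
\end{lemma}

Now suppose that $q'\ge10q$. Choose boxes $[a,a+n-1]$ and $[b-n+1,b]$ that surround $-(q-2n)$ and $q-2n$ and are good at every $s\in Y$. Put $I=[a,b]$. Both $-a$ and $b$ lie in $[q-2n,q-n]$. Let
\[
Y_\rho:=\{s\in Y:M_I(s,\rho)\ge1\}.
\]

\begin{lemma}[The resonant box]\label{res}
There is $\rho_0=e^{-(L-O(\tau))q}$ with the following properties.
\begin{enumerate}
\item For $s\in Y$ we have $M_I(s,2\eta)\le1$. A normalized eigenfunction $\varphi$ of $H_I(s)$ with eigenvalue within $2\eta$ of $E$ satisfies $|\varphi(a)|+|\varphi(b)|\le\rho_0/2$ and
\[
|\varphi(m)|\le e^{-(L-O(\tau))(|m|-n)},\qquad m\in I,\quad|m|\ge n .
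\]
\item For $\rho\le\eta$, the set $Y_\rho$ is connected.
\item $x\in Y_{\rho_0}$.
\end{enumerate}
\end{lemma}

The operator $H_{I+\ell q}(x)$ is a translate of $H_I(x+\ell q\alpha)$. Let $\rho\le\eta$ and $x+\ell q\alpha\in Y\setminus Y_\rho$. Then $r_1>\rho$ and $r_2>2\eta$ in Theorem \ref{green}. So, for either endpoint $j$ of $I+\ell q$,
\begin{equation}\label{resG}
|G_{I+\ell q}(x,E';j,m)|\le\rho^{-1}e^{-(L-O(\tau))q},\qquad|m-\ell q|<n,\quad|E'-E|\le\rho/2 .
\end{equation}

\subsection{Proof of Theorem \ref{main}(1)}
Let $\delta=\delta_{1/4}(E)<L$ and $\rho=e^{-(\delta+\tau)q}$. For small $\tau$ and large $k$ we have $\omega(4\rho)\le1/(4q')$ and $\rho_0\le\rho\le\eta$. We claim that
\begin{equation}\label{nores}
x+\ell q\alpha\notin Y_\rho,\qquad0<|\ell|\le q'/(10q).
\end{equation}
Suppose not. By Lemma \ref{res}(2) and (3), $Y_\rho$ contains an arc $Y'\subset\T$ of length $h$. For $y\in Y'\setminus D$, extend the corresponding eigenfunction $\varphi$ by zero outside $I$. Then $\|(H(y)-E)\varphi\|\le\rho+\rho_0\le2\rho$. So the spectral projection of $H(y)$ on $J=[E-4\rho,E+4\rho]$ carries at least $3/4$ of $\|\varphi\|^2$. Since $\varphi$ has norm $o(1)$ outside $[-3n,3n]$,
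\[
\sum_{|j|\le3n}\mu_{y+j\alpha}(J)\ge2/3 .
\]
The arcs $Y'+j\alpha$, $|j|\le3n$, are disjoint. Integrating over $Y'$ gives $\omega(4\rho)\ge2h/3\ge1/(3q')$. This contradiction proves \eqref{nores}.

Every site of $\Omega=\{m:n\le|m|\le q'/20\}$ is $\mu$-regular for $\psi$, with $\mu=L-\delta-O(\tau)$. If $\dist(m,q\Z)\ge n$, this follows from Lemma \ref{nonres}. Otherwise $|m-\ell q|<n$ with $0<|\ell|\le q'/(10q)$. In particular $q'\ge10q$, and we use \eqref{resG} and \eqref{nores}.

Let $\sqrt\tau q\le|m|\le\sqrt\tau q'$, and apply (R1). If $|m'|<n$, then $|m-m'|\ge(1-\sqrt\tau)|m|$, and $\psi(m')$ is bounded by a power of $q$. Otherwise $|m-m'|\ge|m|+q'/40$, and $\psi(m')$ is bounded by a power of $q'$. In both cases
\[
|\psi(m)|\le e^{-(L-\delta-O(\sqrt\tau))|m|}.
\]
As $k$ varies, these ranges cover all large $|m|$. Let $\tau\to0$. The statement about the spectrum follows from the eigenfunction expansion. \qed

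\subsection{Proof of Theorem \ref{main}(2)}
For bounded $f$, each function $\log\|A_R(\cdot,E)\|$ is Riemann integrable. Subadditivity and equidistribution then give the standard bound (see also \cite{JM})
\begin{equation}\label{upper}
\|A_m(y,E')\|\le C_\tau e^{(L+\tau)m}\quad\text{for all $y$, all $m\ge1$, and all $E'$ near $E$}.
\end{equation}
In particular $0<r(\psi)\le L$. Fix $0<r<r(\psi)$ and take $\tau\ll r$. We will show that, for large $k$,
\begin{equation}\label{goal}
q'\omega(\rho/2)\le C_*,\qquad\rho:=e^{-(L-r+K\tau)q},
\end{equation}
where $K=K(L)\ge1$. This gives $\delta_{C_*}(E)\le L-r+K\tau$, and the theorem follows. If $q'<10q$, then \eqref{goal} follows from \eqref{logH}. So assume $q'\ge10q$, and note that $\rho_0\le\rho\le\eta$.

\emph{Step 1: $x\pm q\alpha\notin Y_\rho$.} By symmetry, take the plus sign. Write $I+q=[a',b']$, so that $n\le a'\le2n$. Let $\varphi$ be a normalized eigenfunction of $H_{[a',b']}(x)$ with eigenvalue $\lambda$, $|\lambda-E|\le\eta$. Pairing \eqref{poisson} for $\psi$ with $\varphi$ gives
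\begin{equation}\label{pair}
(\lambda-E)\sum_{m=a'}^{b'}\varphi(m)\psi(m)=\varphi(a')d_1+\varphi(b')d_2,
\end{equation}
where $d_1=t_1\psi(a')-\psi(a'-1)$ and $d_2=t_2\psi(b')-\psi(b'+1)$. We have $|\varphi(m)|\le e^{-L|m-q|+O(\tau)q}$ and $|\psi(m)|\le Ce^{-rm}$. So the sum in \eqref{pair} has modulus at most $e^{-rq+O(\tau)q}$, and $|\varphi(b')d_2|\le e^{-(L+2r-O(\tau))q}$. Since $|\varphi|\ge(2q)^{-1/2}$ somewhere in $[q-3n,q+3n]$, \eqref{upper} gives $|\varphi(a')|\ge e^{-(L+O(\tau))q}$.

It remains to bound $d_1$ from below. By (R1) with $\Omega=[n,q-n]$, the values of $\psi$ at $a'+n-1$ and $a'+n$ are at most $e^{-(L-O(\tau))a'}$. The box $[a',a'+n-1]$ is good at $x$, so \eqref{poisson} and \eqref{good} give
\[
|\psi(a')|+|\psi(a'+1)|\le e^{O(\tau^2)q}|d_1|+e^{-(L-O(\tau))(a'+n)} .
\]
By \eqref{upper}, the left-hand side is at least $e^{-(L+2\tau)a'}$. Hence $|d_1|\ge e^{-O(\tau)q}$. Now \eqref{pair} yields $|\lambda-E|\ge e^{-(L-r+O(\tau))q}$, which exceeds $\rho$ if $K$ is large.

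\emph{Step 2.} By Step 1 and Lemma \ref{res}(2) and (3), statement \eqref{nores} holds for the present $\rho$. Let $I_+=[a',b_+]$, where $b_+$ is the right endpoint of a box that surrounds $\lfloor q'/2\rfloor$ and is good at $x$. Suppose that $u$ is an eigenfunction of $H_{I_+}(x)$ with eigenvalue within $\rho/2$ of $E$.

Every site $m\in I_+$ is $(r/2)$-regular for $u$, with $m'\in I_+$. If $m<q'/20$ and $|m-\ell q|<n$, use \eqref{resG} for the box $I+\ell q\subset I_+$; for $\ell=1$ the term at $a'$ drops out. For the other sites use Lemma \ref{nonres} and (R2). At a maximum of $|u|$ this is impossible. Hence $M_{I_+}(x,\rho/2)=0$. The same holds for an analogous box $I_-$ to the left of the origin.

The box between $I_-$ and $I_+$ has length at most $4n$. By Lemma \ref{count} and \eqref{logH}, it has at most $2C_0$ eigenvalues within $\rho/2$ of $E$. The union of the three boxes contains a box $I'$ of length $q'$, so $M_{I'}(x,\rho/2)$ is bounded by an absolute constant. Lemma \ref{count} at the scale $q'$ gives \eqref{goal}. \qed

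\section{Proofs of the main lemmas}\label{lemmas}

We use the following count. If subsets of $\T$ are at mutual distances at least $c/q$, then an arc $\Gamma$ meets at most $1+q|\Gamma|/c$ of them. By Lemma \ref{short}, the number of incidences between such sets and the $4\eta$-arcs of a box of length $n$ is therefore at most $n+o(q)$. Let $Y_0\subset\T$ be the projection of $Y$.

\subsection{Proof of Lemma \ref{nonres}}
Let $W$ be the set of $j$ such that $B_j=[j,j+n-1]$ surrounds $0$. It is an interval with $0.8n-2\le|W|\le n$. No $B_j$ with $j\in W$ is good at $x$. Otherwise $0$ would be regular for $\psi$, with $|m'|\ge n/10-1$, which is impossible for large $k$ since $\psi(0)\ne0$ and $\psi$ is polynomially bounded. Thus each $x+j\alpha$, $j\in W$, lies in a $4\eta$-arc of $B_0$.

Let $|i|<n$, so that $|(m+i)(\alpha-p_k/q)|=|m+i|h/q\le0.6/q$. If $q\nmid m+i$, then $\|(m+i)\alpha\|\ge0.4/q$. Hence, when $\dist(m,q\Z)\ge n$, the arcs $Y_0+j\alpha$ with $j\in W\cup(W+m)$ are at mutual distances at least $0.2/q$. There are $2|W|>n+o(q)$ of them, so one misses all the $4\eta$-arcs. Its index $j$ lies in $W+m$, and $B_j$ is the required box.

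If $|m|\ge q'/20$ and $q\mid m+i$, then $\|(m+i)\alpha\|=|m+i|h/q\ge1/(50q)$. The same argument now applies to the points $x+j\alpha$ in place of the arcs. \qed

\subsection{Proof of Lemma \ref{res}}
By Lemma \ref{nonres} and (R2), all $m\in I$ with $|m|\ge n$ are $(L-O(\tau))$-regular for $\varphi$. The bounds on $\varphi$ follow from (R1).

Next consider boxes of length $20n$, with the boundary condition given by Lemma \ref{short} for that length. There are $14n$ indices $j$ for which $[j,j+20n-1]$ contains $[-3n,3n]$. The corresponding arcs $Y_0+j\alpha$ are at mutual distances at least $0.2/q$. They have at most $20n+o(q)<28n$ incidences with the $4\eta$-arcs of $[0,20n-1]$, so one of them has at most one incidence. We obtain a box $B_*\supset[-3n,3n]$ with at most one branch $\Lambda_*$ that comes within $4\eta$ of $E$ on $Y$. The set of $s\in Y$ where it does so is the intersection of two arcs with short projections. It is therefore an arc, and $\Lambda_*$ is non-decreasing on it.

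Let $\lambda$ be an eigenvalue of $H_I(s)$ within $2\eta$ of $E$, with $s\in Y$. Its eigenfunction is $o(\eta)$ in norm outside $[-3n+1,3n-1]$. Restricting it to $B_*$, we get
\begin{equation}\label{close}
|\lambda-\Lambda_*(s)|\le\eta/10 .
\end{equation}
Two such eigenvalues would give a two-dimensional space on which $\|(H_{B_*}(s)-E)u\|\le3\eta\|u\|$, and hence two branches near $E$. This proves (1).

For (2), let $s_1<s_2$ belong to $Y_\rho$, with eigenvalues $\lambda_1,\lambda_2$. Follow the branch $\Lambda$ of $H_I$ with $\Lambda(s_1)=\lambda_1$. Suppose that it reaches $E+2\eta$ at some $s_3\le s_2$. Then \eqref{close} gives $\Lambda_*(s_3)\ge E+1.9\eta$ and $\Lambda_*(s_2)\le E+1.1\eta$, contrary to monotonicity. So $\Lambda$ stays within $2\eta$ of $E$ on $[s_1,s_2]$, and $\Lambda(s_2)=\lambda_2$ by (1). Since $\Lambda$ is non-decreasing there, $[s_1,s_2]\subset Y_\rho$.

For (3), let $r_1$ be the distance from $E$ to the spectrum of $H_I(x)$. If $r_1>0$, then (1), Theorem \ref{green} and \eqref{poisson} give $|\psi(0)|\le e^{-(L-O(\tau))q}\max(1,1/r_1)$. Hence $r_1\le e^{-(L-O(\tau))q}$. \qed

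\section{Regularity of the density of states}

For $S\subset\T$ of positive measure, let $\cE(S)$ be the set of real $E$ such that
\begin{equation}\label{exc}
P_{l-1}(x+\alpha,E)=0\quad\text{for all }l\ge1\text{ and almost all }x\in S\cap(S-l\alpha).
\end{equation}
The equality in \eqref{exc} says that a solution vanishing at $0$ also vanishes at $l$. Some $S\cap(S-l\alpha)$ has positive measure, so $\cE(S)$ is finite. If $|S|>1/2$, we may take $l=1$, and $\cE(S)$ is empty. The following is a short version, for continuous $f$, of the unique continuation principle of \cite{JLS}.

\begin{lemma}\label{empty}
If $f$ is continuous on $(0,1)$ and $U$ is an open interval, then $\cE(U)=\emptyset$.
\end{lemma}
\begin{proof}
Let $E\in\cE(U)$. By continuity, for every $x\notin D$ there is a solution $u\ne0$ that vanishes at all visits of the orbit to $U$. Put $\xi(x)=-u(-1)/u(0)\in\overline\R$. Then $\xi=\infty$ on $U\setminus D$, and
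\begin{equation}\label{inv}
\xi(x+\alpha)=\frac1{f(x)-E-\xi(x)}.
\end{equation}
Near any point of $\T$ we can compute $\xi$ from a past visit to $U$ or from a future visit, within a bounded number of steps. At least one of the two computations avoids the singularity of $f$, so $\xi$ extends continuously to $\T$. Outside a finite set, both avoid it. The first shows that $\xi$ moves in the negative direction as $x$ increases, and the second that it moves in the positive direction. Hence $\xi\equiv\infty$, which contradicts \eqref{inv}.
\end{proof}

\begin{prop}\label{ids}
\leavevmode
\begin{enumerate}
\item For every Borel set $J\subset\R$ we have $\int_0^1f'(x)\mu_x(J)\,dx\le|J|$.
\item If $S=\{f'>0\}$ has positive measure, then $N$ is absolutely continuous.
\item If $f$ is anti-Lipschitz on an open interval $U$, then $N$ is Lipschitz near every $E_0\notin\cE(U)$.
\end{enumerate}
\end{prop}
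\begin{proof}
(1) Let $g\ge0$ be continuous with compact support, and let $\Lambda_i$ be the branches of $[0,n-1]$ with $t=0$. Each branch sweeps $\R$ once, so $\int_0^1g(\Lambda_i)\Lambda_i'\,dx\le\int g$. Summing over $i$ and using the Hellmann--Feynman formula, we get
\[
\int_0^1f'(x)\,\frac1n\sum_{j=0}^{n-1}\big\langle e_0,g(H_{[-j,n-1-j]}(x))e_0\big\rangle\,dx\le\int g .
\]
Let $n\to\infty$, using strong resolvent convergence and Fatou's lemma.

(2) Let $\cE_x$ be the set of energies with a nonzero solution that vanishes at all $j$ with $x+j\alpha\in S$. For almost every $x$ it is finite, and $\cE_{x+\alpha}=\cE_x$. By ergodicity it is almost surely a fixed finite set $\cE$. Let $|Z|=0$. By (1), for almost every $x$ we have $\mu_{x+j\alpha}(Z)=0$ whenever $x+j\alpha\in S$. The eigenfunction expansion then gives $\mu_x(Z\setminus\cE)=0$. Since $N$ is continuous, $dN(Z)=0$.

(3) There are $l\ge1$ and $x_0\in(U\cap(U-l\alpha))\setminus D$ with $P_{l-1}(x_0+\alpha,E_0)\ne0$. So, for $x$ in a neighborhood $U_0\subset U\cap(U-l\alpha)$ of $x_0$ and $E$ near $E_0$, all solutions satisfy $|u(1)|\le C(|u(0)|+|u(l)|)$.

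For some $R$, every orbit visits $U_0$ at a time in $[1,R]$ and at a time in $[-R,-1]$. A small enough neighborhood of $0\in\T$ is visited at most once during $[-R,R]$, and $f$ is bounded outside it. We can therefore recover $u(0)$ from one of the two visits through bounded transfer matrices. This gives
\[
|u(0)|^2\le C\sum_{|j|\le R+l}\one_U(x+j\alpha)|u(j)|^2,\qquad x\notin D .
\]
Pass to spectral measures and integrate in $x$. Near $E_0$ we get $dN\le C\int_U\mu_x\,dx$, and (1) applies.
\end{proof}

\section{Positivity of the Lyapunov exponent}

Suppose that $S=\{f'>0\}$ has positive measure, and let $E\notin\cE(S)$. We will prove that $L(E)>0$. As $c\downarrow0$, the sets
\[
S_c=\{x\in S\cap(c,1-c):|f(x+v)-f(x)|\ge c|v|\text{ for }|v|\le c\}
\]
increase to $S$. Fix $c$ with $|S_c|>0$ and $E\notin\cE(S_c)$, and put $w=c\one_{S_c}$. For $0<v\le c$,
\begin{equation}\label{dom}
f(x+v)\ge f(x)+vw(x),\qquad f(x-v)\le f(x)-vw(x),
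\end{equation}
unless an integer lies between the two arguments. Let $\C_+$ be the upper half-plane. The two lemmas below together give $L(E)>0$.

\begin{lemma}\label{kotani}
If $L(E)=0$, then some measurable $\xi\colon\T\to\C_+$ satisfies \eqref{inv} almost everywhere.
\end{lemma}
\begin{proof}
\emph{Step 1: the potential $f-i\ep w$ has Lyapunov exponent at most $C\ep$ at $E$, for $0<\ep<1$.} Let $Q=H_{[0,n-1]}(x)-E$ with $t=0$, let $W=\operatorname{diag}(w(x+j\alpha))$, and let $p(\zeta)=\det(Q-\zeta W)$. Let $\nu(\cdot)$ count negative eigenvalues.

Suppose that $p\not\equiv0$. Then no nonzero vector is annihilated by both $Q$ and $W$. So the zeros $\zeta_i$ of $p$ are real, and at each of them an eigenvalue of $Q-\zeta W$ decreases transversally through $0$. The number of zeros in $(-v,v)$ is thus at most $\nu(Q-vW)-\nu(Q+vW)$.

By \eqref{dom}, we may compare $Q\pm vW$ with $H_{[0,n-1]}(x\pm v)-E$, up to $nv$ exceptional sites on average. The two shifted operators have the same mean value of $\nu$. So the mean number of zeros in $(-v,v)$ is at most $2nv$ for $v\le c$. In particular, almost surely $p(0)\ne0$ or $p\equiv0$. It follows that $|p(i\ep)|=e^{R(x)}|p(0)|$, where $R=\frac12\sum_i\log(1+\ep^2/\zeta_i^2)\ge0$ (and $R=0$ if $p\equiv0$), and
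\[
\int_\T R\,dx\le n\int_0^\infty\log(1+\ep^2/v^2)\,dv+\frac{n\ep^2}{2c^2}\le Cn\ep .
\]
Apply this to the four entries of the transfer matrix, and use $L(E)=0$.

\emph{Step 2.} By upper semicontinuity, there is $\ep'\in(0,\ep)$ such that the potential $f-iw_\ep$, with $w_\ep=\ep w+\ep'$, has exponent at most $2C\ep$. Let $\xi_\ep(x)$ be the $(-1,-1)$ entry of the resolvent at $E$ of the corresponding operator on $(-\infty,-1]$. Then $\xi_\ep\in\C_+$, $|\xi_\ep|\le1/\ep'$, and
\[
\xi_\ep(x+\alpha)=\frac1{f(x)-E-iw_\ep(x)-\xi_\ep(x)},\qquad
\im\xi_\ep(x+\alpha)=|\xi_\ep(x+\alpha)|^2\big(w_\ep(x)+\im\xi_\ep(x)\big).
\]
So $\log|\xi_\ep|$ and $\log\im\xi_\ep$ are integrable. Also $\xi_\ep=-u(-1)/u(0)$ for a solution $u$, so $-\int\log|\xi_\ep|$ is at most the Lyapunov exponent. Taking logarithms and integrating,
\[
\int_\T\log\Big(1+\frac{w_\ep}{\im\xi_\ep}\Big)dx=-2\int_\T\log|\xi_\ep|\,dx\le4C\ep .
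\]
Consequently, for every $R>0$,
\begin{equation}\label{tight}
\limsup_{\ep\to0}|\{x\in S_c:\im\xi_\ep(x)<1/R\}|\le4C/(cR).
\end{equation}

\emph{Step 3.} Let $\int\sigma_x\,dx$ be a weak limit point, as $\ep\to0$, of the distributions of $(x,\xi_\ep(x))$ on $\T\times(\C_+\cup\overline\R)$. The first marginal is fixed, so the convergence extends to bounded test functions that are measurable in $x$ and continuous in $\xi$. Hence the M\"obius map in \eqref{inv} sends $\sigma_x$ to $\sigma_{x+\alpha}$. By ergodicity, $\sigma_x(\overline\R)$ is almost surely constant.

By \eqref{tight}, $\sigma_x(\R)=0$ for almost every $x\in S_c$. Suppose that the constant is positive. Then, for almost every $x\in S_c\cap(S_c-l\alpha)$, the $l$-step M\"obius map fixes $\infty$. This is \eqref{exc}, and contradicts $E\notin\cE(S_c)$. So $\sigma_x(\C_+)=1$.

Average the harmonic measures on $\overline\R$ with respect to $\sigma_x$, and let $\xi(x)$ be the conformal barycenter \cite{DE} of the resulting atomless measure. The construction is measurable and M\"obius equivariant, which gives \eqref{inv}.
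\end{proof}

\begin{lemma}\label{wind}
No measurable $\xi\colon\T\to\C_+$ satisfies \eqref{inv} almost everywhere.
\end{lemma}
\begin{proof}
Suppose that $\xi$ exists. Parametrize $\overline\R$ by $\zeta=\cot\pi\theta$, $\theta\in\R$. Every increasing affine map of $\R$ has a unique lift that fixes the integers, and this lift moves points by less than $1$. Let $U_v$ be the lift of $\zeta\mapsto\zeta-v$. Then $F_v:=U_{v-E}+\frac12$ lifts $\zeta\mapsto1/(v-E-\zeta)$. The number $F_v(\theta)$ is increasing in $\theta$ and non-decreasing in $v$. Moreover,
\begin{equation}\label{lift}
F_v(\theta)=F_{v'}(\theta)\ \text{ for }\theta\in\Z,\qquad|F_v(\theta)-F_{v'}(\theta)|<1\ \text{ for all }\theta .
\end{equation}

Let $B(x)$ be the lift of $\zeta\mapsto\re\xi(x)+\zeta\im\xi(x)$. The map $B(x+\alpha)^{-1}F_{f(x)}B(x)$ lifts a M\"obius map that fixes $i$, so it is a translation. For $q=q_k$, we can therefore write
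\begin{equation}\label{conj}
F^x:=F_{f(x+(q-1)\alpha)}\circ\dots\circ F_{f(x)}=B(x+q\alpha)\circ(\theta\mapsto\theta+\Phi(x))\circ B(x)^{-1},
\end{equation}
where $\Phi$ is real-valued and $1$-periodic. We will show that $\Phi$ increases along a cycle of points going around $\T$, which is absurd.

Fix $S'\subset S_c$ of positive measure on which $\xi$ stays in a compact subset of $\C_+$. Given $\sigma>0$, choose a compact $K\subset\T$ with $|K|>1-\sigma$ on which $\xi$ is continuous. Let $\mathcal G$ be the set of $x\in(K\cap(K-q\alpha))\setminus D$ such that \eqref{inv} holds along the orbit of $x$, and $x+j\alpha\in S'$ for at least $q|S'|/2$ values of $j\in[0,q-1]$. By the ergodic theorem, $|\mathcal G|>1-3\sigma$ for large $k$. If $x,y\in\mathcal G$ and $|x-y|\le4/q$, then \eqref{conj} and continuity on $K$ give
\begin{equation}\label{near}
B(x+q\alpha)^{-1}F^yB(x)(\theta)=\theta+\Phi(y)+o(1),\qquad k\to\infty,
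\end{equation}
uniformly in $x,y,\theta$. The points $-j\alpha$, $0\le j<q$, which we call jump points, cut $\T$ into $q$ arcs. Let $x<y<x+1$ belong to $\mathcal G$. We make three claims.

\emph{(a) If $x$ and $y$ lie in the same arc and $y-x\ge1/(4q)$, then $\Phi(y)\ge\Phi(x)+c_1-o(1)$, where $c_1>0$ does not depend on $\sigma$ or $k$.}

By \eqref{dom}, $F^y$ dominates the composition with the potentials $f(x+j\alpha)+\frac{c}{4q}\one_{S'}(x+j\alpha)$. Conjugate this composition by $B$ along the orbit of $x$. Its $j$th step becomes $U_{v_j}$ followed by a translation, where
\[
v_j=\frac{c\,\one_{S'}(x+j\alpha)}{4q\,\im\xi(x+j\alpha)},
\]
and the translations add up to $\Phi(x)$. We have $v_j=O(1/q)$, and $\sum v_j$ lies between two positive constants. Also $U_v(\theta)=\theta+\frac v\pi\sin^2\pi\theta+O(v^2)$ and $U_v'=1+O(v)$. So the conjugated composition sends $\theta$ to
\[
\theta+\Phi(x)+\sum_j\frac{v_j}\pi\sin^2\pi\theta_j(\theta)+O(1/q),
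\]
where the $\theta_j$ are lifts of circle diffeomorphisms with uniformly bounded derivatives. The mean of $\sin^2\pi\theta_j$ over $\theta\in[0,1]$ is therefore bounded below. Hence the sum is at least $c_1$ for some $\theta$, and \eqref{near} gives (a). All constants here depend only on $c$, $S'$ and $\xi|_{S'}$.

\emph{(b) If $x$ and $y$ lie in adjacent arcs, then $\Phi(y)\ge\Phi(x)-o(1)$.}

The inequality $f(y+j\alpha)\ge f(x+j\alpha)$ holds for all $j\in[0,q-1]$ except one index $j_0$. Choose $\theta$ so that the first $j_0$ steps of $F^x$ send it to an integer $l$. The first $j_0$ steps of $F^y$ send it to a point $\theta'\ge l$. By \eqref{lift},
\[
F_{f(y+j_0\alpha)}(\theta')\ge F_{f(y+j_0\alpha)}(l)=F_{f(x+j_0\alpha)}(l).
\]
The remaining steps preserve the order. So $F^y(\theta)\ge F^x(\theta)$, and \eqref{near} gives (b).

\emph{(c) If $p\ge1$ jump points lie between $x$ and $y$, then $\Phi(y)\ge\Phi(x)-5p$.}

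Indeed, $F^y\ge F^x-p$ by \eqref{lift}, and $|F^x(\theta)-\theta-\Phi(x)|\le2$ by \eqref{conj}; likewise for $y$.

Call an arc bad if $\mathcal G$ fills at most half of it. There are at most $12\sigma q$ bad arcs. In each of the other arcs, choose two points as in (a). Go once around $\T$ through the chosen points. A run of $b\ge1$ bad arcs involves $b+1\le2b$ jump points. Adding the increments of $\Phi$, we get
\[
0\ge(1-12\sigma)c_1q-120\sigma q-o(q).
\]
This is false for small $\sigma$ and large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
We have shown that $\{L=0\}\subset\cE(S)$, a finite set. It is empty in case (1). It is empty in case (2) by Lemma \ref{empty}, since $\cE(S)\subset\cE(U)$ when $f$ is anti-Lipschitz on $U$. If $f$ is anti-Lipschitz on $(0,1)$, then $N$ is Lipschitz on $\R$ by Proposition \ref{ids}(1). The Thouless formula then shows that $L$ is continuous and tends to infinity as $|E|\to\infty$. Hence $\inf L>0$.
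\end{proof}

\begin{proof}[Proof of Theorem \ref{arith} and Corollary \ref{allx}]
(1) By Proposition \ref{ids}(2), $0<N'(E)<\infty$ for $dN$-almost every $E$. At such energies $\delta_c(E)=\beta$ for all $c$. For almost every $x$, the remaining energies carry no spectral measure of $H(x)$, and we apply Theorem \ref{main}. In $\{L<\beta\}$ there are no eigenvalues for almost every $x$, by \cite{JK3}. There is almost surely no absolutely continuous spectrum, by Theorem \ref{pos} and the Ishii--Pastur theorem.

(2) By Proposition \ref{ids}(3), $\delta_{1/4}\le\beta$ outside the finite set $\cE(U)$, and a finite set can only carry point spectrum. In the two stated cases we can choose $U$ with $\cE(U)=\emptyset$. Since $\{L=0\}\subset\cE(U)$, Corollary \ref{allx} follows as well.

(3) Here $q_{k+1}=O(q_k)$, so \eqref{logH} gives $\delta_{1/4}(E)=0$ for every $E$.
\end{proof}

\section{Examples}

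\subsection{Proof of Theorem \ref{ex}}
We use Gordon's theorem \cite{Gor,CFKS}: a bounded potential $V$ has no eigenvalues if, for some $Q_i\to\infty$ and all large $i$,
\begin{equation}\label{gordon}
\max_{|j|\le Q_i}|V(j+Q_i)-V(j)|\le Ce^{-iQ_i}.
\end{equation}
Since $\alpha$ has unbounded partial quotients, $\liminf q_k\|q_k\alpha\|=0$. Choose increasing denominators $Q_i$, and put
\[
h_i=\|Q_i\alpha\|,\qquad\theta_i=Q_ih_i,\qquad M_i=Q_i\lceil\theta_i^{-1/2}\rceil .
\]
We may arrange that $\theta_i$ decreases, $\theta_i\le4^{-i}$, and $\theta_i\sum_{l<i}M_l\le2^{-i}$. Let $\Delta_{i,j}(x)$ be the arc of length $h_i$ between $x+j\alpha$ and $x+(j+Q_i)\alpha$. For $|j|\le Q_i$, it lies within $2h_i$ of $x+Q_i^{-1}\Z$.

(1) Let $c_1=1$, $c_{i+1}=e^{-iQ_i}$, and
\[
f(y)=\lambda\sum_{i\ge1}c_i\frac{\lfloor M_iy\rfloor}{M_i},\qquad 0\le y<1 .
\]
Consider the set of $x$ for which some $\Delta_{i,j}(x)$, $|j|\le Q_i$, meets $\bigcup_{l\le i}M_l^{-1}\Z$. Since $Q_i$ divides $M_i$, its measure is at most $4h_iM_i+3\theta_i\sum_{l<i}M_l=O(2^{-i})$. Outside this set, only the terms with index above $i$ contribute to \eqref{gordon}. By the Borel--Cantelli lemma, $H(x)$ has no eigenvalues for almost every $x$.

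To estimate $L$, put $g(v)=v/2$ for $v\ge2/M_1$, and $g(v)=c_{i+1}v/2$ for $2/M_{i+1}\le v<2/M_i$. Then $g$ is increasing, and $f(y+v)-f(y)\ge\lambda g(v)$ for $0\le y<y+v<1$. Also $\log g$ is integrable on $(0,1)$, because $\sum_iiQ_i/M_i<\infty$. Compare the boxes at $y$ and $y+v$ as in \eqref{mono}, and average over $y$. This gives $N(E+\lambda g(v))\le N(E)+v$ for all $E$. Hence $\omega_E(\lambda g(v))\le2v$, and the Thouless formula yields
\[
L(E)\ge\log\lambda+2\int_0^{1/2}\log g(v)\,dv .
\]
For large $\lambda$ this exceeds $\beta$. Absolutely continuous spectrum is then absent for almost every $x$.

(2) Choose $x_0$ with $\dist(x_0,Q_i^{-1}\Z)>2h_i$ for all large $i$; almost every $x_0$ will do. Let $Z_i$ be the closed $2h_i$-neighborhood of $x_0+Q_i^{-1}\Z$ in $\T$, so that $|Z_i|\le4\theta_i$. Define $f$ on $[0,1)$ by $f(0)=0$ and
\[
f'(y)=\inf\big(\{1\}\cup\{e^{-iQ_i}:y\in Z_i\}\big).
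\]
Almost every $y$ lies in only finitely many $Z_i$. So $f'>0$ almost everywhere, and $L>0$ on $\R$ by Theorem \ref{pos}. For large $i$ and $|j|\le Q_i$, the arc $\Delta_{i,j}(x_0)$ lies in $Z_i$, and $0\notin Z_i$. Hence \eqref{gordon} holds at $x_0$. \qed

\subsection{A zero of the Lyapunov exponent}\label{zero}
Let $0<\alpha<1/4$ and $\mu>1$, and define $b\in(0,1)$ by $b^2+\mu b=1$. Let $f$ be
\[
-\mu-\mu^{-1}\text{ on }[0,1-4\alpha),\qquad-\mu^{-1}\text{ on }[1-4\alpha,1-3\alpha),\qquad b\text{ on }[1-2\alpha,1),
\]
and let it increase linearly from $-\mu^{-1}$ to $b$ on $[1-3\alpha,1-2\alpha)$. Take $E=0$.

At sites in $[0,1-4\alpha)$, the equation preserves the ratio $u(j+1)/u(j)=\mu$. The other sites come in blocks of four, say $1,2,3,4$. If $u(0)=\mu^{-1}$ and $u(1)=1$, then
\[
u(2)=0,\qquad u(3)=-1,\qquad u(4)=b,\qquad u(5)=1-b^2=\mu b .
\]
So the ratio $\mu$ is restored after each block. For every phase we obtain a solution with growth exponent $(1-4\alpha)\log\mu+\alpha\log(\mu b)$. This is negative for $\mu$ near $1$ and positive for large $\mu$, so it vanishes for some $\mu$. For that $\mu$, Oseledets' theorem gives $L(0)=0$, although $f$ is anti-Lipschitz on an interval.

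\end{document}
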